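\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\h}{\mathcal{H}^1}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\z}{\hat z}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title[Dimension reduction for the Landau--de Gennes model]{Dimension reduction for the Landau--de Gennes model: a short proof of $\Gamma$--convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Novack's $\Gamma$--convergence theorem for a nematic film whose thickness and correlation length both tend to zero. The recovery sequence comes from a single formula: we mollify the indicator functions of the phases, counting the exterior of the domain as a phase, and compose with a fixed map. Its energy is computed by Fubini's theorem and Fatou's lemma. No polygonal approximation, minimizing geodesics or gluing are needed. Neither is the symmetry of the potential, so the result holds for all Lipschitz boundary data.
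\end{abstract}

\maketitle

\section{Introduction}

The Landau--de Gennes theory describes a nematic liquid crystal by a field $Q$ of symmetric, traceless $3\times3$ matrices. This note concerns a film with cross--section $\Om\subset\R^2$ whose thickness and nematic correlation length are both small compared with the size of $\Om$. Rescale the film to the cylinder $U=\Om\times(0,1)$. In the scaling chosen by Novack \cite{N}, the model of Golovaty, Montero and Sternberg \cite{GMS} has the energy
\begin{equation}\label{Fe}
F_\e(Q)=\int_U\Big(\e|\nabla_xQ|^2+\frac{|\pa_zQ|^2}{\e^3}+\frac{f_{LdG}(Q)}{\e}\Big)\,dx\,dz+\frac1\e\int_{\Om\times\{0,1\}}f_s(Q)\,dx .
\end{equation}
Here $f_{LdG}$ is a quartic bulk potential, $f_s$ is a quadratic anchoring energy, and $Q$ is required to equal a given map $g=g(x)$ on $\pa\Om\times(0,1)$.

Since dependence on $z$ is expensive, the effective potential is $W=f_{LdG}+2f_s$, normalized so that $\min W=0$. Its zero set has finitely many components $P_1,\dots,P_n$, which need not be points. Let $\p_i$ be the distance to $P_i$ in the degenerate metric $\sqrt W\,|dQ|$. We prove the main theorem of \cite{N}, stated there as Theorems 1.1 and 3.1, in the following form.

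\begin{theorem}\label{intro}
Let $\Om$ be a bounded $C^1$ domain and let $g$ be Lipschitz. As $\e\to0$, the functionals $F_\e$ $\Gamma$--converge in $L^1$ to
\begin{equation}\label{F0}
F_0(Q)=\sum_{i,j=1}^n\p_i(P_j)\,\h(\pa^*A_i\cap\pa^*A_j)+2\sum_{i=1}^n\int_{\pa^*A_i\cap\pa\Om}\p_i(g)\,d\h,
\end{equation}
where $A_i=\{x\in\Om:Q(x)\in P_i\}$ and $\pa^*$ denotes the reduced boundary.
\end{theorem}

In \cite{N} the domain is $C^2$ and $g$ is a Lipschitz, uniaxial minimizer of $f_s$ lying off the wells; all such data are covered here. That paper also studies local minimizers and the energy of defects, which we do not revisit.

Results of this kind go back to Modica and Mortola \cite{MM}, Modica \cite{M} and Sternberg \cite{S}. Baldo \cite{B} treated finitely many point wells, Ambrosio \cite{A} general wells, and Owen, Rubinstein and Sternberg \cite{ORS} the scalar Dirichlet problem. The difficult half of Theorem \ref{intro} is the recovery sequence. The proof in \cite{N} approximates the phases by polygons meeting $\pa\Om$ at right angles and invokes Ambrosio's construction in the interior. It then builds a boundary layer by rotating a minimizing geodesic, using the symmetry of $W$ and $g$. Finally it matches the two constructions and repairs the result near finitely many boundary points. Later work on the vectorial Dirichlet problem includes two results for point wells. Cristoferi and Gravina \cite{CG} allow Lipschitz data and moving wells near which $W$ is exactly quadratic, and rely on a detailed study of minimizing geodesics. Gazoulis \cite{G} combines Baldo's theorem with a cut--off lemma, for data that converge to values in the wells.

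Our recovery sequence is
\[
v_\e(x)=\Phi\big(x,\rho_\e*\chi(x)\big),
\]
where $\rho$ is a radial mollifier and $\chi$ is the vector of indicator functions of a finite partition of the plane. Across a flat interface, $\rho_\e*\chi$ runs along an edge of a simplex, with a profile that does not depend on the direction of the interface. We are therefore free to prescribe each transition layer by prescribing $\Phi$ on the corresponding edge. The energy of $v_\e$ can be written exactly as an integral over the interfaces with a bounded integrand; see \eqref{fubini}. Junctions and other irregular points form a null set for this integral, so they need no treatment. The boundary layer is the interface with the exterior phase and is handled by the same computation.

The idea of mollifying a $BV$ map directly, instead of first simplifying its jump set, is due to Poliakovsky \cite{P1,P2} and to Conti and De Lellis \cite{CD}. They reach the optimal profile by letting the kernel vary from point to point, or by modifying the mollified map locally. Here the kernel is fixed and the profiles are built into $\Phi$; none of their results is used. Our lower bound is the classical argument of \cite{M,B}, with two devices from \cite{N}: moving the surface term into the bulk, and extending by $g$ across $\pa\Om$.

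Section \ref{pre} fixes the notation and lists the textbook facts that we use. Section \ref{proof} contains the proof.

\section{Notation and Preliminaries}\label{pre}

Let $\s$ be the space of real, symmetric, traceless $3\times3$ matrices with the Frobenius norm, and let $\z=(0,0,1)$. The energy densities are
\begin{align*}
f_{LdG}(Q)&=a\tr(Q^2)+\tfrac{2b}{3}\tr(Q^3)+\tfrac c2\big(\tr(Q^2)\big)^2+c_0,\\
f_s(Q)&=\gamma\,|(\mathbf I-\z\otimes\z)Q\z|^2+\alpha\,(Q\z\cdot\z-\beta)^2,
\end{align*}
where $c>0$, $\alpha,\gamma\ge0$ and $a,b,\beta\in\R$. The constant $c_0$ is chosen so that $\min W=0$. Thus $W$ is a nonnegative polynomial with quartic growth, and $f_s$ is a convex quadratic.

We extend $g:\pa\Om\to\s$ to a bounded Lipschitz map on $\R^2$ and fix a bounded Borel representative of $\nabla g$. A map in $H^1(U;\s)$ is \emph{admissible} if its trace on $\pa\Om\times(0,1)$ is $g$. We define $F_\e$ by \eqref{Fe} on admissible maps and set $F_\e=\infty$ elsewhere in $L^1(U;\s)$. Maps on $\Om$ are identified with $z$--independent maps on $U$. For an admissible map $v$ of this kind,
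\begin{equation}\label{flat}
F_\e(v)=\int_\Om\Big(\e|\nabla v|^2+\frac{W(v)}{\e}\Big)\,dx .
\end{equation}
The letter $C$ denotes constants that depend only on $\Om$, $g$ and the coefficients above.

For $p,p'\in\s$ let
\[
d(p,p')=\inf\Big\{\int\sqrt{W(\kappa)}\,|\kappa'|\,dt:\ \kappa\text{ a Lipschitz path in $\s$ from $p$ to $p'$}\Big\}.
\]
The set $P=\{W=0\}$ is compact and real algebraic. Such a set has finitely many connected components $P_1,\dots,P_n$, and any two points of a component are joined within it by a continuous semialgebraic path \cite[Theorem 2.4.5 and Proposition 2.5.13]{BCR}. The coordinates of this path are piecewise monotone \cite[Chapter 3, (1.2)]{vdD}, so it has finite length. Hence $d=0$ on $P_i\times P_i$. It follows that $\p_i:=d(P_i,\cdot)$ equals $d(p,\cdot)$ for every $p\in P_i$ and is constant on each $P_j$.

The function $\p_i$ vanishes only on $P_i$, because a path leaving $P_i$ must cross a shell around $P_i$ on which $W$ has a positive lower bound. It tends to infinity at infinity. Using a segment as a competitor gives
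\begin{equation}\label{lip}
|\p_i(p)-\p_i(p')|\le|p-p'|\max_{[p,p']}\sqrt W .
\end{equation}

We write $B_r(x)$ for an open disc, $B_r=B_r(0)$, and $|E|$ for the area of $E$. We use the following facts from \cite{AFP}, in which $E$ and $E_k$ are sets of finite perimeter in $\R^2$.
\begin{enumerate}
\item[(a)] We have $|D\one_E|=\h\llcorner\pa^*E$. If $y\in\pa^*E$ and $\nu$ is the inner normal there, then $(E-y)/\e\to\{\xi:\xi\cdot\nu>0\}$ in $L^1_{loc}$ as $\e\to0$ (Theorem 3.59).
\item[(b)] If $E_0,\dots,E_m$ partition $\R^2$, then $\h$--a.e.\ point either has density one for some $E_k$ or lies in one of the sets $\pa^*E_k\cap\pa^*E_l$, $k<l$ (Theorem 4.17). By (a), these sets are pairwise disjoint.
\item[(c)] If $B$ is a disc of radius $r$, then $|B\cap E|\,|B\setminus E|\le Cr^3\,\h(B\cap\pa^*E)$. This is the Poincar\'e inequality for $\one_E$ (Section 3.4).
\item[(d)] If $w\in BV_{loc}(\R^2)$, then on the jump set of $w$ the measure $|Dw|$ equals $|w^+-w^-|\,\h$, where $w^\pm$ are the one--sided limits (Theorem 3.77).
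\end{enumerate}

Let $\mathcal A_0$ be the class of $Q\in L^1(\Om;\s)$ with $Q\in P$ a.e.\ and $\one_{A_i}\in BV(\Om)$ for $1\le i\le n$. We define $F_0$ by \eqref{F0} on $\mathcal A_0$ and set $F_0=\infty$ elsewhere in $L^1(U;\s)$. For $Q\in\mathcal A_0$ the sets $A_i$ have finite perimeter in $\R^2$ \cite[Theorem 3.87]{AFP}, and their reduced boundaries are taken in $\R^2$. Put
\[
A_0=\R^2\setminus\Om,\qquad\Sigma_{ij}=\pa^*A_i\cap\pa^*A_j,\qquad\sigma_{0j}=\p_j(g),\qquad\sigma_{ij}=\p_j(P_i)\ \ (i,j\ge1).
\]
Since $\pa^*A_0=\pa\Om$, formula \eqref{F0} becomes
\begin{equation}\label{F0b}
F_0(Q)=2\sum_{0\le i<j\le n}\int_{\Sigma_{ij}}\sigma_{ij}\,d\h .
\end{equation}

Finally, we recall the usual construction of nearly optimal profiles (cf.\ \cite{M,B}).

\begin{lemma}\label{profile}
Let $p\in\s$, $p'\in P$ and $\delta>0$. There is a smooth curve $q:\R\to\s$, equal to $p$ on $(-\infty,0]$ and to $p'$ near $+\infty$, such that
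\[
\int_0^\infty\big(|q'|^2+W(q)\big)\,dt<2d(p,p')+\delta .
\]
\end{lemma}

\begin{proof}
Choose a path $\kappa:[0,L]\to\s$ from $p$ to $p'$, parametrized by arc length, and $\tau>0$, such that $2\int_0^L\sqrt{W(\kappa)+\tau}\,ds<2d(p,p')+\delta$. Reparametrize $\kappa$ by $dt=ds/\sqrt{W(\kappa)+\tau}$. This gives a Lipschitz curve $q$ on an interval $[0,T]$ with $|q'|^2=W(q)+\tau$, so
\[
\int_0^T\big(|q'|^2+W(q)\big)\,dt\le2\int_0^T|q'|^2\,dt=2\int_0^L\sqrt{W(\kappa)+\tau}\,ds .
\]
Extend $q$ by constants, translate it slightly to the right, and mollify. Since $W(p')=0$, the energy on $(0,\infty)$ changes arbitrarily little.
\end{proof}

\section{Proof of $\Gamma$--convergence}\label{proof}

Written out, Theorem \ref{intro} is the following statement.

\begin{theorem}\label{main}
Let $Q\in L^1(U;\s)$.
\begin{enumerate}
\item If $Q_\e\to Q$ in $L^1(U;\s)$, then $\liminf_{\e\to0}F_\e(Q_\e)\ge F_0(Q)$.
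\item There exist $Q_\e\to Q$ in $L^1(U;\s)$ with $\lim_{\e\to0}F_\e(Q_\e)=F_0(Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of lower semicontinuity]
Let $V$ be admissible and put $Z(x)=\int_0^1|\pa_zV|\,dz$. The function $f_s$ is convex and $|\nabla f_s|^2\le C(1+W)$. Hence, with $V=V(x,z)$ on the right, we have a.e.\ in $U$
\begin{align*}
f_s(V(x,0))+f_s(V(x,1))&\ge2f_s(V)-|\nabla f_s(V)|\,Z\\
&\ge2f_s(V)-\frac{Z^2}{2\e^2}-C\e^2\big(1+W(V)\big).
\end{align*}
Dividing by $\e$, integrating over $U$ and using $Z^2\le\int_0^1|\pa_zV|^2\,dz$, we get
\begin{equation}\label{bulk}
F_\e(V)\ge\int_U\Big(\e|\nabla_xV|^2+\frac{|\pa_zV|^2}{2\e^3}+\frac{1-C\e^2}{\e}\,W(V)\Big)\,dx\,dz-C\e .
\end{equation}

We may assume that $\ell=\liminf F_\e(Q_\e)$ is finite, and we pass to a sequence along which $F_\e(Q_\e)\to\ell$. By \eqref{bulk}, $\pa_zQ_\e\to0$ in $L^2$ and $W(Q_\e)\to0$ in $L^1$. Thus $Q$ is independent of $z$ and takes its values in $P$. Let $\lambda_\e$ be the measure on $\R^2$ with density
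\[
\one_\Om\int_0^1\sqrt{W(Q_\e)}\,|\nabla_xQ_\e|\,dz .
\]
By \eqref{bulk} and Young's inequality, $\limsup2\lambda_\e(\R^2)\le\ell$. So a subsequence converges weakly$^*$ to a measure $\lambda$ with $2\lambda(\R^2)\le\ell$.

Extend $Q_\e$ and $Q$ by $g(x)$ for $x\notin\Om$. The extended maps $Q_\e$ are $H^1$ across the lateral boundary. Fix $j\ge1$ and a number $M$ larger than the supremum of $\p_j$ on $P\cup g(\R^2)$. The function $\min\{\p_j,M\}$ is Lipschitz, so
\[
w_\e:=\int_0^1\min\{\p_j(Q_\e),M\}\,dz\longrightarrow\p_j\circ Q\quad\text{in }L^1_{loc}(\R^2).
\]
Applying \eqref{lip} along lines gives $|Dw_\e|\le\lambda_\e+C\,dx$, where the last term accounts for the exterior of $\Om$. In the limit,
\begin{equation}\label{var}
|D(\p_j\circ Q)|\le\lambda+C\,dx .
\end{equation}
In $\Om$, the function $\p_j\circ Q$ takes finitely many values and vanishes exactly on $A_j$. Hence $\one_{A_j}$ is a Lipschitz function of it and belongs to $BV(\Om)$. This shows that $Q\in\mathcal A_0$.

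For $0\le i<j$, the one--sided limits of $\p_j\circ Q$ on $\Sigma_{ij}$ are $\sigma_{ij}$ and $0$, by (a). As $\Sigma_{ij}$ has zero area, (d) and \eqref{var} give $\int_{\Sigma_{ij}}\sigma_{ij}\,d\h\le\lambda(\Sigma_{ij})$. These sets are disjoint, so \eqref{F0b} yields $F_0(Q)\le2\lambda(\R^2)\le\ell$.
\end{proof}

\begin{proof}[Proof of the existence of a recovery sequence]
By part (1), it is enough to take $Q\in\mathcal A_0$ and find $Q_\e\to Q$ with $\limsup F_\e(Q_\e)\le F_0(Q)$.

\smallskip
\emph{Step 1. Reduction to finitely many values.}
Fix $h\in(0,1)$ and tile the plane by squares $S$ of side $h$. Let $E_1,\dots,E_m$ be those sets $A_i\cap S$, $i\ge1$, that have positive area, and let $E_0=A_0$. Up to a null set, this is a partition of $\R^2$ into sets of finite perimeter. For $E_k=A_i\cap S$ we define:
\begin{itemize}
\item $i(k)=i$;
\item $g_k$, the value of $g$ at the center of $S$;
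\item $p_k$, a point of $P_i$ nearest to the mean value $Q_S$ of $Q$ over $S\cap\Om$.
\end{itemize}
We also set $i(0)=0$ and $p_0=0$. The map $Q^h=\sum_{k\ge1}p_k\one_{E_k}$ satisfies $|Q^h-Q|\le2|Q_S-Q|$ on $S\cap\Om$, so $Q^h\to Q$ in $L^1(\Om)$ as $h\to0$.

We will construct maps $v_\e$ on $\Om$, admissible for small $\e$, such that
\begin{equation}\label{goal}
v_\e\to Q^h\ \text{ in }L^1(\Om),\qquad\limsup_{\e\to0}F_\e(v_\e)\le F_0(Q)+Ch .
\end{equation}
Letting $h=h(\e)$ tend to zero slowly enough then gives the recovery sequence. From now on $h$ is fixed. The letter $K$ denotes constants that may depend on $Q$, $h$ and the choices made in Step 2, but not on $\e\in(0,1)$ or $x$.

\smallskip
\emph{Step 2. The construction.}
Let
\[
J_{kl}=\pa^*E_k\cap\pa^*E_l,\qquad J=\bigcup_{0\le k<l\le m}J_{kl},\qquad\delta=h/\h(J).
\]
By Lemma \ref{profile}, for $0\le k<l\le m$ there are smooth curves $q_{kl}:\R\to\s$, equal to $p_k$ near $-\infty$ and to $p_l$ near $+\infty$, with
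\begin{gather}
\int_\R\big(|q_{kl}'|^2+W(q_{kl})\big)\,dt\le2d(p_k,p_l)+\delta\qquad(k\ge1),\label{qin}\\
q_{0l}=g_l\ \text{ on }[0,h],\qquad\int_h^\infty\big(|q_{0l}'|^2+W(q_{0l})\big)\,dt\le2d(g_l,p_l)+\delta .\label{qbd}
\end{gather}
On the negative axis, $q_{0l}$ passes from $p_0$ to $g_l$ in any smooth way. Choose also a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,h/2]$, $\zeta=0$ on $[h,\infty)$ and $|\zeta'|\le3/h$.

Take $R$ so large that $\zeta'$ and all the $q_{kl}'$ have compact support in $(-R,R)$. Let $\rho$ be a smooth radial probability density on $\R^2$ with $\{\rho>0\}=B_R$, and put
\[
\eta(t)=\int_{\{\xi_1<t\}}\rho(\xi)\,d\xi .
\]
Then $\eta(0)=1/2$, and $\eta$ maps $(-R,R)$ diffeomorphically onto $(0,1)$. We may therefore write $q_{kl}=\tilde q_{kl}\circ\eta$ and $\zeta=\tilde\zeta\circ\eta$, where $\tilde q_{kl}$ and $\tilde\zeta$ are smooth on $[0,1]$ and constant near each endpoint. In particular,
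\[
\tilde q_{kl}(s)=(1-s)p_k+sp_l+s(1-s)\,r_{kl}(s)
\]
with $r_{kl}$ smooth on $[0,1]$. For $u=(u_0,\dots,u_m)\in[0,1]^{m+1}$ define
\begin{align*}
\Psi(u)&=\sum_ku_kp_k+\sum_{k<l}u_ku_l\,r_{kl}(u_l),\\
\Phi(x,u)&=\Psi(u)+\tilde\zeta(1-u_0)\big(g(x)-\Psi(u)\big).
\end{align*}
Let $e_0,\dots,e_m$ be the standard basis of $\R^{m+1}$. Then $\Phi(x,e_k)=p_k$ for $k\ge1$, and for $k<l$
\begin{equation}\label{edge}
\Phi\big(x,(1-\eta(t))e_k+\eta(t)e_l\big)=
\begin{cases}
q_{kl}(t),&k\ge1,\\
q_{0l}(t)+\zeta(t)\big(g(x)-q_{0l}(t)\big),&k=0.
\end{cases}
\end{equation}
With $\rho_\e=\e^{-2}\rho(\cdot/\e)$, we set
\[
\chi=\sum_{k=0}^me_k\one_{E_k},\qquad\chi_\e=\rho_\e*\chi,\qquad v_\e(x)=\Phi(x,\chi_\e(x)).
\]
These maps are Lipschitz, and $v_\e\to Q^h$ in $L^1(\Om)$ because $\chi_\e\to\chi$. At $u=\chi_\e$, the argument $1-u_0$ of $\tilde\zeta$ equals $\rho_\e*\one_\Om$. This tends to $1/2$ uniformly on $\pa\Om$, since $\pa\Om$ is $C^1$ and $\rho$ is radial. As $\tilde\zeta=1$ on $[0,\eta(h/2)]$ and $\eta(h/2)>1/2$, we have $v_\e=g$ on $\pa\Om$ for small $\e$.

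\smallskip
\emph{Step 3. The energy as an integral over $J$.}
Put
\[
\omega_\e=\one_\Om\big(\e^2|\nabla v_\e|^2+W(v_\e)\big),\qquad\theta_\e(x)=\frac1\e\,\h\big(J\cap B_{R\e}(x)\big).
\]
We claim that
\begin{equation}\label{dom}
\omega_\e\le K\theta_\e .
\end{equation}
Let $x\in\Om$ and $B=B_{R\e}(x)$. Since $\Om$ is $C^1$, we have $|B\cap\Om|\ge\e^2/K$, and hence $|B\cap E_k|\ge\e^2/K$ for some $k\ge1$. By (b) and (c), it follows that $|B\setminus E_k|\le K\e^2\theta_\e(x)$. Since $\chi_\e-e_k=\rho_\e*(\chi-e_k)$,
\[
X:=|\chi_\e(x)-e_k|+\e|\nabla\chi_\e(x)|\le K\e^{-2}|B\setminus E_k|\le K\min\{1,\theta_\e(x)\}.
\]
Now $\Phi(\cdot,e_k)$ is the constant $p_k$, which is a zero of $W$. Thus
\[
W(\Phi(x,u))+|\nabla_x\Phi(x,u)|\le K|u-e_k| ,
\]
and the chain rule gives $\omega_\e(x)\le K(X^2+X)\le K\theta_\e(x)$. This proves \eqref{dom}.

We interpret $\omega_\e/\theta_\e$ as $0$ where $\theta_\e=0$. By \eqref{flat}, Fubini's theorem and the substitution $x=y+\e\xi$, we have for small $\e$
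\begin{equation}\label{fubini}
\begin{aligned}
F_\e(v_\e)&=\frac1{\e^2}\int_{\R^2}\frac{\omega_\e(x)}{\theta_\e(x)}\,\h\big(J\cap B_{R\e}(x)\big)\,dx\\
&=\int_J\int_{B_R}\frac{\omega_\e(y+\e\xi)}{\theta_\e(y+\e\xi)}\,d\xi\,d\h(y).
\end{aligned}
\end{equation}
The integrand is at most $K$, and $J\times B_R$ has finite measure. It remains to bound the integrand pointwise in the limit.

\smallskip
\emph{Step 4. The limit of the integrand.}
Fix $y\in J_{kl}$, $k<l$. Let $\nu$ be the inner normal to $E_l$ at $y$, and write $t=\xi\cdot\nu$. By (a), the blow--ups of the disjoint sets $E_l$ and $E_k$ at $y$ are the half--planes $\{t>0\}$ and $\{t<0\}$. So $\chi(y+\e\,\cdot)$ converges in $L^1_{loc}$ to $e_k\one_{\{t<0\}}+e_l\one_{\{t>0\}}$. Convolving with the radial kernel $\rho$, we find that
\[
\chi_\e(y+\e\xi)\longrightarrow(1-\eta(t))e_k+\eta(t)e_l\quad\text{in $C^1_{loc}$, as functions of $\xi$}.
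\]
Let $q_y(t)$ denote the right side of \eqref{edge} at $x=y$. As $\nabla_u\Phi$ is continuous and $\nabla_x\Phi$ is bounded,
\[
v_\e(y+\e\xi)\to q_y(t),\qquad\e\,(\nabla v_\e)(y+\e\xi)\to q_y'(t)\otimes\nu .
\]
If $k=0$, then $y\in\pa\Om$ and $\nu$ is the inner normal to $\Om$, so for $t<0$ the point $y+\e\xi$ eventually lies outside $\Om$. Consequently, for $t\ne0$,
\[
\limsup_{\e\to0}\omega_\e(y+\e\xi)\le\omega(y,t):=
\begin{cases}
0,&k=0\text{ and }t<0,\\
|q_y'(t)|^2+W(q_y(t)),&\text{otherwise}.
\end{cases}
\]

The denominator $\theta_\e(y+\e\xi)$ is at least the perimeter of $(E_l-y)/\e$ in $B_R(\xi)$. The boundary of the limiting half--plane meets this disc in a chord of length $2\sqrt{R^2-t^2}$. By the lower semicontinuity of perimeter,
\[
\liminf_{\e\to0}\theta_\e(y+\e\xi)\ge2\sqrt{R^2-t^2}\qquad(\xi\in B_R).
\]
This is also the length of the slice $\{\xi\in B_R:\xi\cdot\nu=t\}$. Applying Fatou's lemma for bounded functions to \eqref{fubini}, along any sequence $\e\to0$, we obtain
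\begin{equation}\label{limit}
\begin{aligned}
\limsup_{\e\to0}F_\e(v_\e)&\le\int_J\int_{B_R}\frac{\omega(y,t)}{2\sqrt{R^2-t^2}}\,d\xi\,d\h(y)\\
&=\int_J\int_{-R}^R\omega(y,t)\,dt\,d\h(y).
\end{aligned}
\end{equation}

\smallskip
\emph{Conclusion of the proof.}
If $y\in J_{kl}$ with $k\ge1$, then \eqref{qin} bounds the last inner integral by $2d(p_k,p_l)+\delta$. Here $d(p_k,p_l)=\sigma_{i(k)i(l)}$, which is zero when $i(k)=i(l)$.

If $y\in J_{0l}$, then $y$ lies in the closed square containing $E_l$, so $|g(y)-g_l|\le Ch$. On $(0,h)$ we have $q_y=g_l+\zeta\,(g(y)-g_l)$, and hence $|q_y|+|q_y'|\le C$. On $(h,\infty)$ we have $q_y=q_{0l}$. By \eqref{qbd} and \eqref{lip},
\[
\int_{-R}^R\omega(y,t)\,dt\le Ch+2\p_{i(l)}(g_l)+\delta\le2\sigma_{0\,i(l)}(y)+Ch+\delta .
\]

When $i(k)\ne i(l)$, both $A_{i(k)}$ and $A_{i(l)}$ have density $1/2$ at each point of $J_{kl}$. By (b), $J_{kl}$ is then contained in $\Sigma_{i(k)i(l)}$ up to an $\h$--null set. Since the sets $J_{kl}$ are disjoint, \eqref{limit} and \eqref{F0b} give
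\[
\limsup_{\e\to0}F_\e(v_\e)\le F_0(Q)+Ch\,\h(\pa\Om)+\delta\,\h(J).
\]
As $\delta\,\h(J)=h$, this proves \eqref{goal}, and with it the theorem.
\end{proof}

\end{document}
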